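\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm,bbm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\xx}{\bm{x}}
\newcommand{\Ind}{\mathbbm{1}}
\newcommand{\la}{\boldsymbol\lambda}
\newcommand{\bg}{\mathbf g}
\newcommand{\bk}{\mathbf k}
\newcommand{\bL}{\mathbf L}
\newcommand{\bD}{\mathbf D}
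\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Squeeze symmetry and isometric renormings]{Squeeze symmetry and isometric renormings for greedy algorithms in quasi-Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which bases become isometrically greedy or isometrically almost greedy after a renorming. First, we show that a basis of a Banach space is $1$-almost greedy for some equivalent norm if and only if it is quasi-greedy and bidemocratic, and we find the least possible distortion up to an absolute constant. Second, we prove that a greedy basis can be made $1$-democratic if and only if it can be made $1$-greedy, and that both happen exactly when it is bidemocratic. Finally, we show that this obstruction disappears for $p<1$: every greedy basis of a $p$-Banach space is $1$-greedy for an equivalent $p$-norm. Every almost greedy basis is $1$-almost greedy for an equivalent $q$-norm whenever $q<p$, and this can fail for $q=p$.
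\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

For $0<p\le 1$, a \emph{$p$-norm} on a real or complex vector space is a homogeneous, positive definite function with $\|f+g\|^p\le\|f\|^p+\|g\|^p$. A $p$-norm is a $q$-norm for every $q<p$. Throughout, $\XX$ is a $p$-Banach space and $\XB=(\xx_n)_{n=1}^\infty$ is a \emph{basis} of $\XX$. By this we mean a bounded sequence with dense span which has a bounded sequence of biorthogonal functionals $(\xx_n^*)_{n=1}^\infty$. We write $f(n):=\xx_n^*(f)$. For a finite set $A\subset\NN$ and unimodular scalars $\varepsilon=(\varepsilon_n)_{n\in A}$, put
$$
P_A(f):=\sum_{n\in A}f(n)\xx_n,\qquad \Ind_{\varepsilon,A}:=\sum_{n\in A}\varepsilon_n\xx_n,\qquad \Ind_A:=\sum_{n\in A}\xx_n.
$$
The \emph{fundamental function} of $\XB$ is $\varphi(m):=\sup\{\|\Ind_{\varepsilon,A}\|:|A|\le m,\ \varepsilon\text{ unimodular}\}$.

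A finite set $A$ is a \emph{greedy set} of $f$ if $|f(n)|\ge|f(k)|$ for all $n\in A$ and $k\notin A$. The \emph{Lebesgue parameters} $\bL_m$ and $\bL_m^a$ are the best constants in
$$
\|f-P_A(f)\|\le \bL_m\Big\|f-\sum_{n\in B}b_n\xx_n\Big\|\qquad\text{and}\qquad \|f-P_A(f)\|\le\bL_m^a\|f-P_B(f)\|,
$$
where $A$ is a greedy set of $f$, $|B|\le|A|\le m$, and the scalars $b_n$ are arbitrary. We let $\bk_m$ be the best constant in $\|P_A(f)\|\le \bk_m\|f\|$ for $|A|\le m$, and $\bg_m$ the best constant when $A$ must also be a greedy set of $f$. For every parameter, omitting the index $m$ means taking the supremum over $m$.

\begin{definition}
The basis is \emph{greedy}, \emph{almost greedy}, \emph{unconditional}, or \emph{quasi-greedy} if $\bL$, $\bL^a$, $\bk$, or $\bg$, respectively, is finite. It is \emph{$1$-greedy} if $\bL=1$ and \emph{$1$-almost greedy} if $\bL^a=1$. It is \emph{$C$-superdemocratic} if $\|\Ind_{\varepsilon,A}\|\le C\|\Ind_{\delta,B}\|$ whenever $|A|\le|B|$, and \emph{$C$-democratic} if this holds when all signs equal $1$. A basis of a Banach space is \emph{bidemocratic} if $\sup_m\varphi(m)\varphi^*(m)/m<\infty$, where $\varphi^*$ is the fundamental function of $(\xx_n^*)_{n=1}^\infty$.
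\end{definition}

Greedy bases are the unconditional democratic ones, and almost greedy bases are the quasi-greedy democratic ones \cite{KT,DKKT,AABW}. In 2006, Albiac and Wojtaszczyk \cite{AW} asked whether the greedy constant, or at least the democracy constant, can be reduced to $1$ by a renorming. The question and its almost greedy version appear as \cite[Questions 3.1 and 4.1]{AAT}.

Dilworth et al.\ \cite{DOSZ} found that the answer depends on the basis. A greedy basis with $\varphi(m)\approx m$ cannot be made $1$-greedy unless it is equivalent to the unit vector basis of $\ell_1$, and the Haar system of $H_1$ cannot even be made $1$-democratic. On the other hand, a bidemocratic unconditional basis can be made $1$-democratic \cite[Theorem 2.1]{DOSZ}, and its greedy constant can be brought arbitrarily close to $1$ \cite[Theorem A]{DKOSZ}. The constant $1$ was reached recently under a regularity assumption.

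\begin{theorem}\cite[Theorem 3.4]{AABB}\label{old}
Let $\XB$ be a quasi-greedy bidemocratic basis of a Banach space. Suppose that there is $r\in\NN$ with $\varphi(rm)\ge2\varphi(m)$ for all $m$. Then $\XB$ is $1$-almost greedy for an equivalent norm.
\end{theorem}

The same paper makes the Haar system of $L_p$, $1<p<\infty$, $1$-greedy. Marcos and Ansorena \cite{MA} then obtained $1$-greedy renormings for bidemocratic unconditional bases of Banach spaces in general. Our first goal is to decide exactly which bases admit such renormings, and at what cost.

\begin{definition}
The \emph{distortion} of an equivalent quasi-norm $\tn{\cdot}$ is
$$
\sup_{f\ne0}\frac{\tn{f}}{\|f\|}\cdot\sup_{f\ne0}\frac{\|f\|}{\tn{f}}.
$$
For $0<q\le p$, let $\bD_q$ be the infimum of the distortions of the equivalent $q$-norms for which $\XB$ is $1$-greedy, with $\inf\emptyset=\infty$. Define $\bD_q^a$ in the same way for the $1$-almost greedy property.
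\end{definition}

Our estimates parallel those in the theory of Lebesgue parameters. The \emph{squeeze symmetry parameter} $\la_m$ of \cite{AAB} is the best constant in
\begin{equation}\label{squeeze}
\min_{n\in B}|f(n)|\,\|\Ind_{\varepsilon,A}\|\le\la_m\|f\|,\qquad B\ne\emptyset\text{ a greedy set of }f,\quad |A|\le|B|\le m.
\end{equation}
Its disjoint version $\la_m^d\le\la_m$ requires $A\cap\supp(f)=\emptyset$. By \cite[Theorems 3.5 and 4.2]{AAB} and \cite[Lemma 5.1]{BBCG},
\begin{equation}\label{known}
\bL_m\approx\max\{\la_m,\bk_m\},\qquad \bL_m^a\approx\max\{\la_m^d,\bg_m\},\qquad \la_m\lesssim(\bL_m^a)^2,
\end{equation}
with constants depending only on $p$. In particular, $\XB$ is almost greedy if and only if $\la$ and $\bg$ are finite.

Berasategui, Bern\'a, Chu, and Garc\'ia \cite[Theorem 1.8]{BBCG} adapted \eqref{squeeze} to strong partially greedy bases and found the exact order of the corresponding Lebesgue parameter. Their idea is to fit the squeeze inequality to the property under study. The resulting parameter is then added to $\bg_m$, instead of multiplying it, and the estimate can be reversed. We obtain estimates of the same form for the renorming problem, for which the minimum in \eqref{squeeze} has to be replaced with a mean.

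\begin{definition}
For $r>0$, the \emph{$r$-mean squeeze symmetry parameter} $\la_m^{(r)}$ is the best constant in
$$
\Big(\frac1{|B|}\sum_{n\in B}|f(n)|^r\Big)^{1/r}\|\Ind_{\varepsilon,A}\|\le\la_m^{(r)}\|f\|,
$$
for the same $f$, $A$, $B$, and $\varepsilon$ as in \eqref{squeeze}.
\end{definition}

Greedy sets maximize the mean, so the inequality holds for every nonempty $B$ with $|A|\le|B|\le m$. Clearly $\la_m\le\la_m^{(r)}$. In a Banach space, $\la^{(1)}=\sup_m\varphi(m)\varphi^*(m)/m$ is the bidemocracy constant.

\begin{theorem}\label{main1}
For every basis of a Banach space,
$$
\bD_1\approx\max\{\la^{(1)},\bk\}\qquad\text{and}\qquad \bD_1^a\approx\max\{\la^{(1)},\bg\},
$$
with absolute constants. In particular, a basis is $1$-greedy (resp., $1$-almost greedy) for some equivalent norm if and only if it is bidemocratic and unconditional (resp., bidemocratic and quasi-greedy).
\end{theorem}

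Our second result answers the question about the democracy constant. Although $1$-democracy concerns only vectors with constant coefficients, it is no easier to achieve.

\begin{theorem}\label{main2}
For an almost greedy basis $\XB$ of a Banach space, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\XB$ is bidemocratic;
\item $\XB$ is $1$-almost greedy for some equivalent norm;
\item $\XB$ is $1$-superdemocratic for some equivalent norm.
\end{enumerate}
If $\XB$ is greedy, these are also equivalent to each of the following:
\begin{enumerate}[\rm(i),resume]
\item $\XB$ is $1$-greedy for some equivalent norm;
\item $\XB$ is $1$-democratic for some equivalent norm.
\end{enumerate}
\end{theorem}

\begin{remark}
For greedy bases, (i)$\Rightarrow$(v) is due to \cite{DOSZ} and (i)$\Rightarrow$(iv) to \cite{MA}. To our knowledge, the necessity of bidemocracy for general $\varphi$, the order of the distortion, and the removal of the regularity assumption from Theorem \ref{old} for conditional bases are new. The last of these answers \cite[Problem 5]{AAT} with the constant $1$, where only constants greater than $1$ were requested.
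\end{remark}

We now leave the locally convex setting. Greedy and almost greedy bases are known to have constant $1$ for some equivalent \emph{quasi-norm} \cite{AABW}, but that construction does not keep track of $p$-subadditivity. Theorem \ref{main1} suggests that an obstruction should appear if we insist on a $p$-norm. For greedy bases and $p<1$, there is none.

\begin{theorem}\label{main3}
Let $0<p<1$. There is a constant $C(p)$ such that every basis of a $p$-Banach space satisfies
$$
\bL\le\bD_p\le C(p)\,\bL.
$$
In particular, every greedy basis of a $p$-Banach space is $1$-greedy for an equivalent $p$-norm.
\end{theorem}

For example, the Haar system of the dyadic Hardy space $H_p$ is greedy for $0<p\le1$ \cite{Woj}. It is therefore $1$-greedy for an equivalent $p$-norm if and only if $p<1$. Conditional bases behave differently.

\begin{theorem}\label{main4}
Let $0<p\le1$.
\begin{enumerate}[\rm(a)]
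\item If $0<q<p$, every basis of a $p$-Banach space satisfies $\bD_q^a\approx\max\{\la,\bg\}$, with constants depending only on $p$ and $q$. In particular, every almost greedy basis is $1$-almost greedy for an equivalent $q$-norm.
\item There is a $p$-Banach space with an almost greedy Schauder basis for which $\bD_p^a=\infty$.
\end{enumerate}
\end{theorem}

One case is not settled here. For $p<1$, Proposition \ref{upper} shows that $\max\{\la^{(p)},\bg\}<\infty$ is sufficient for $\bD_p^a<\infty$, and Theorem \ref{main3} gives another sufficient condition.

\begin{question}
Let $0<p<1$. Which conditional bases of $p$-Banach spaces satisfy $\bD_p^a<\infty$?
\end{question}

\subsection{Further notation}
Let $\XX_0$ be the linear span of $\XB$. For $f\in\XX_0$, the symbols $\|f\|_p$ and $\|f\|_\infty$ refer to the coefficients of $f$, and $|f|:=\sum_n|f(n)|\xx_n$. A function $N$ on $\XX_0$ is \emph{monotone} if $N(f)\le N(g)$ whenever $|f(n)|\le|g(n)|$ for all $n$. We write $a_k(f)$ for the $k$th largest of the numbers $|f(n)|$. Thus \eqref{squeeze} gives
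\begin{equation}\label{weak}
a_k(f)\,\varphi(k)\le\la\|f\|,\qquad k\in\NN.
\end{equation}

For $\tau>0$, the \emph{truncation} $T_\tau$ replaces each coefficient $z$ with $|z|>\tau$ by $\tau z/|z|$ and leaves the others unchanged. On each coefficient it is the nearest point map onto a disk, so it is $1$-Lipschitz.

Each of $\bL$, $\bk$, $\bg$, $\la$, and $\la^{(r)}$ is a supremum of quotients of two quasi-norms. Hence a renorming with distortion $D$ changes each of them by a factor of at most $D$.

\subsection{Structure of the paper}
Section \ref{S2} contains the construction used in all our renormings. Section \ref{S3} proves Theorems \ref{main1} and \ref{main2} and identifies the fundamental functions for which a renorming always exists. Section \ref{S4} proves Theorems \ref{main3} and \ref{main4}.

\section{Technical results for renormings}\label{S2}

Put $\mathbf A_p:=(2^p-1)^{-1/p}$. Every scalar of modulus at most $1$ has the form $\sum_{k\ge1}2^{-k}\varepsilon_k$ with $|\varepsilon_k|=1$. This gives the standard estimate (see \cite{AABW})
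\begin{equation}\label{convex}
\|f\|\le\mathbf A_p\|f\|_\infty\,\varphi(|\supp(f)|),\qquad f\in\XX_0.
\end{equation}
If $\XB$ is unconditional, then
$$
\|f\|_u:=\sup\Big\{\Big\|\sum_nc_nf(n)\xx_n\Big\|:|c_n|\le1\Big\}
$$
is a monotone $p$-norm on $\XX_0$. Splitting $(c_n)$ into four sequences with values in $[0,1]$ and taking binary expansions, we get
\begin{equation}\label{lattice}
\|f\|^p\le\|f\|_u^p\le4\mathbf A_p^p\bk^p\|f\|^p.
\end{equation}

The function $\varphi^p$ is nondecreasing and subadditive, so $\varphi(m)^p\le(1+m/n)\varphi(n)^p$ for all $m,n\in\NN$. Define
$$
\psi(0):=0,\qquad \psi(m):=\inf_{n\in\NN}\Big(1+\frac mn\Big)\varphi(n)^p\quad(m\ge1),\qquad \Delta_n:=\psi(n+1)-\psi(n).
$$
Then $\psi$ is nondecreasing and concave, and $\varphi^p\le\psi\le2\varphi^p$. By concavity, $\Delta_n$ and $\psi(n)/n$ are nonincreasing, $\Delta_n\le\psi(n)/n$ for $n\ge1$, and
\begin{equation}\label{tangent}
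\psi(m)\le\psi(n)+m\Delta_n,\qquad m,n\ge0.
\end{equation}

The first lemma reduces our task to moving a single coefficient. It is a variant of the characterizations in \cite{AW,AA}.

\begin{lemma}\label{onestep}
Let $\tn{\cdot}$ be a $p$-norm on $\XX_0$ that is equivalent to $\|\cdot\|$. Suppose that
\begin{equation}\label{move}
\tn{h+b\xx_k}\le\tn{h+a\xx_j}
\end{equation}
whenever $h\in\XX_0$, $j,k\notin\supp(h)$, $a\ne0$, and $\max\{\|h\|_\infty,|b|\}\le|a|$. Then $\XB$ is $1$-almost greedy for the continuous extension of $\tn{\cdot}$ to $\XX$. If $\tn{\cdot}$ is also monotone, then $\XB$ is $1$-greedy.
\end{lemma}

\begin{proof}
Let $A$ be a greedy set of $f\in\XX_0$ and let $|B|\le|A|$. We may assume that $f$ has no zero coefficient in $A$, since otherwise $f-P_A(f)=0$.

Start from $f-P_B(f)$ and delete the terms indexed by $A\setminus B$ one at a time, in order of nonincreasing modulus. At each step, restore one of the terms $f(k)\xx_k$, $k\in B\setminus A$, as long as any is missing. The deleted coefficient always has maximal modulus in the current vector and dominates the restored one. By \eqref{move}, no step increases $\tn{\cdot}$. Since $|B\setminus A|\le|A\setminus B|$, we end at $f-P_A(f)$. Hence
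$$
\tn{f-P_A(f)}\le\tn{f-P_B(f)}.
$$
In the monotone case, the right side is at most $\tn{f-\sum_{n\in B}b_n\xx_n}$ for all scalars $b_n$.

For general $f\in\XX$ and $\delta>0$, choose $f'\in\XX_0$ with $\|f-f'\|<\delta$ and $\sup_n|f(n)-f'(n)|<\delta$. If $\varepsilon$ is the sequence of signs of $f$, then $A$ is a greedy set of $f'+2\delta\Ind_{\varepsilon,A}$. Apply the inequalities to this vector and let $\delta\to0$.
\end{proof}

As in \cite{AABB}, our norms have a symmetric term acting on a finite set $A$ and a second term acting off $A$. The next lemma states what is needed from the second term. Its proof follows the idea in \cite{AABB} of absorbing a largest coefficient into $A$.

\begin{lemma}\label{insertion}
Let $w\colon[0,\infty)\to[0,\infty)$ be nondecreasing with $w(0)=0$, let $(M_n)_{n\ge0}$ be nonnegative functions on $\XX_0$, and let $t>0$. Suppose that
\begin{equation}\label{loss}
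M_n(g+b\xx_k)\le M_{n+1}(g)+2\Delta_nw(t)
\end{equation}
whenever $n\ge0$, $k\in\NN$, $\|g\|_\infty\le t$, and $|b|\le t$. For finite $A\subset\NN$, define
\begin{equation}\label{Phi}
F(f,A):=\frac{2\psi(|A|)}{|A|}\sum_{i\in A}w(|f(i)|)+M_{|A|}(f-P_A(f)),\qquad \Phi(f):=\sup_AF(f,A),
\end{equation}
where the first summand is $0$ for $A=\emptyset$. Then
$$
\Phi(h+b\xx_k)\le\Phi(h+a\xx_j)
$$
whenever $h\in\XX_0$, $j,k\notin\supp(h)$, and $\max\{\|h\|_\infty,|b|\}\le|a|=t$.
\end{lemma}

\begin{proof}
Given $A$, put $n:=|A|$, $s:=\sum_{i\in A}w(|h(i)|)\le nw(t)$, and
$$
G(A):=\frac{2\psi(n+1)}{n+1}\big(s+w(t)\big)+M_{n+1}(h-P_A(h)).
$$
If $j\notin A$, then $G(A)=F(h+a\xx_j,A\cup\{j\})$. If $j\in A$, replacing $j$ with an index outside $A\cup\supp(h)$ does not change $G(A)$. Therefore $G(A)\le\Phi(h+a\xx_j)$ for every $A$. It remains to bound $F(h+b\xx_k,A)$ by a value of $G$.

Case 1: $k\in A$. Since $w(|b|)\le w(t)$, we have $F(h+b\xx_k,A)\le G(A\setminus\{k\})$.

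Case 2: $k\notin A$. If $n=0$, then \eqref{loss} and $\Delta_0=\psi(1)$ give $F(h+b\xx_k,A)\le G(A)$. If $n\ge1$, then \eqref{loss} gives
$$
F(h+b\xx_k,A)\le\frac{2\psi(n)}{n}s+2\Delta_nw(t)+M_{n+1}(h-P_A(h)).
$$
The right side is at most $G(A)$, because
$$
\Big(\frac{\psi(n)}n-\frac{\psi(n+1)}{n+1}\Big)s\le\Big(\frac{\psi(n)}n-\frac{\psi(n+1)}{n+1}\Big)nw(t)=\Big(\frac{\psi(n+1)}{n+1}-\Delta_n\Big)w(t).\qedhere
$$
\end{proof}

In \cite{AABB}, the second term is built from the dual basis, and the regularity of $\varphi$ is what makes the analog of \eqref{loss} hold. We build it from chains of $K$-functionals, which need neither duality nor regularity.

Fix a $p$-norm $\|\cdot\|_\circ$ on $\XX_0$ such that
\begin{equation}\label{base}
\|T_\tau(y)\|\le\|y\|_\circ,\qquad y\in\XX_0,\ \tau>0.
\end{equation}
For $i,n\ge0$, define on $\XX_0$
\begin{align*}
K_i(g)&:=\inf\big\{\|y\|_\circ^p+\Delta_i\|u\|_p^p: g=y+u,\ y,u\in\XX_0\big\},\\
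N_n(f)&:=\inf\sum_{i\ge n}\big(K_i(f_i-f_{i+1})+\Delta_i\|f_{i+1}\|_\infty^p\big).
\end{align*}
The last infimum runs over all eventually zero sequences $(f_i)_{i\ge n}$ in $\XX_0$ with $f_n=f$. We call them \emph{chains}.

\begin{lemma}\label{chain}
Let $c_p:=4^p\mathbf A_p^{2p}$. For all $n\ge0$ and $f\in\XX_0$:
\begin{enumerate}[\rm(i)]
\item $N_n$ is subadditive, $N_n(cf)=|c|^pN_n(f)$ for all scalars $c$, and $N_n$ is monotone if $\|\cdot\|_\circ$ is;
\item $N_n(f)\le\min\{\|f\|_\circ^p,\ \Delta_n\|f\|_p^p\}$;
\item $N_n(f)\le N_{n+1}(f)+\Delta_n\|f\|_\infty^p$;
\item $\|f\|^p\le6c_pN_0(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Chains and decompositions can be added and multiplied by scalars. If $\|\cdot\|_\circ$ is monotone, applying a coefficient multiplier bounded by $1$ to them increases no term. This proves (i). For (ii), take $f_i=0$ for $i>n$. For (iii), take $f_{n+1}=f$.

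To prove (iv), we first claim that
\begin{equation}\label{claim}
\|g\|^p\le c_p\big(K_i(g)+\psi(i)\|g\|_\infty^p\big),\qquad g\in\XX_0,\ i\ge0.
\end{equation}
Let $\tau:=\|g\|_\infty>0$ and $g=y+u$. The vector $v:=g-T_\tau(y)=T_\tau(g)-T_\tau(y)$ satisfies $|v(j)|\le\min\{|u(j)|,2\tau\}$ for all $j$. For $k\ge0$, let
$$
E_k:=\{j:2^{-k}\tau<|v(j)|\le2^{1-k}\tau\}.
$$
By \eqref{convex} and \eqref{tangent},
$$
\|v\|^p\le\mathbf A_p^p\sum_{k\ge0}(2^{1-k}\tau)^p\big(\psi(i)+\Delta_i|E_k|\big)\le c_p\psi(i)\tau^p+2^p\mathbf A_p^p\Delta_i\|u\|_p^p.
$$
Since $\|T_\tau(y)\|\le\|y\|_\circ$ and $1\le2^p\mathbf A_p^p\le c_p$, the claim follows.

Now let $(f_i)_{i\ge0}$ be a chain with $f_0=f$. Put $m_1:=1$ and $\theta_k:=\|f_{m_k}\|_\infty^p$. As long as $\theta_k>0$, let $m_{k+1}$ be the least $i>m_k$ with $\|f_i\|_\infty^p\le\theta_k/2$. The process stops at some $r$ with $f_{m_r}=0$. For $k<r$, set $g_k:=f_{m_k}-f_{m_{k+1}}$. Then
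$$
f=(f_0-f_1)+\sum_{k<r}g_k\qquad\text{and}\qquad\|g_k\|_\infty^p\le\frac32\theta_k.
$$
The functionals $K_i$ are subadditive and nonincreasing in $i$. Hence \eqref{claim}, with $i=m_{k+1}-1$, yields
$$
\|g_k\|^p\le c_p\Big(\sum_{m_k\le i<m_{k+1}}K_i(f_i-f_{i+1})+\frac32\theta_k\,\psi(m_{k+1}-1)\Big).
$$
With $i=0$, it yields $\|f_0-f_1\|^p\le c_pK_0(f_0-f_1)$.

If $m_l\le i<m_{l+1}$, then $\sum_{k\ge l}\theta_k\le2\theta_l\le4\|f_i\|_\infty^p$. Consequently,
$$
\sum_{k<r}\theta_k\,\psi(m_{k+1}-1)=\sum_{i\ge1}\Delta_{i-1}\sum_{\substack{k<r\\ m_{k+1}>i}}\theta_k\le4\sum_{i\ge1}\Delta_{i-1}\|f_i\|_\infty^p.
$$
Adding the estimates, we obtain
$$
\|f\|^p\le c_p\sum_{i\ge0}\big(K_i(f_i-f_{i+1})+6\Delta_i\|f_{i+1}\|_\infty^p\big),
$$
which proves (iv).
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}\label{S3}

\subsection{Upper bounds for the distortion}
This half of Theorem \ref{main1} holds for every $p$.

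\begin{proposition}\label{upper}
Let $0<p\le1$. There is a constant $C(p)$ such that every basis of a $p$-Banach space satisfies
$$
\bD_p^a\le C(p)\max\{\la^{(p)},\bg\}\qquad\text{and}\qquad\bD_p\le C(p)\max\{\la^{(p)},\bk\}.
$$
\end{proposition}

\begin{proof}
In each inequality we may assume that the right side is finite.

For the first one, let $y\in\XX_0$, $\tau>0$, and $E:=\{n:|y(n)|>\tau\}$. Then $E$ is a greedy set of $y$, and
$$
T_\tau(y)=y-P_E(y)+\tau\Ind_{\varepsilon,E}
$$
for suitable signs $\varepsilon$. As in \cite{BBCG}, the constant-modulus part is estimated by \eqref{squeeze} and the rest by $\bg$. This shows that
$$
\|y\|_\circ:=(1+\bg^p+\la^p)^{1/p}\|y\|
$$
satisfies \eqref{base}. For the second inequality, take $\|\cdot\|_\circ:=\|\cdot\|_u$, which also satisfies \eqref{base}.

In both cases, define $\Phi$ by \eqref{Phi} with $w(s):=s^p$ and $M_n:=N_n$, and put $\tn{f}:=\Phi(f)^{1/p}$. By Lemma \ref{chain}(i), $\Phi$ is subadditive and $p$-homogeneous, and it is monotone in the second case. If $|A|=n\ge1$, then Lemma \ref{chain}(i) and (ii) give
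$$
N_n(f-P_A(f))\le\|f\|_\circ^p+\Delta_n\sum_{i\in A}|f(i)|^p.
$$
Since $\Delta_n\le\psi(n)/n\le2\varphi(n)^p/n$, it follows that
$$
F(f,A)\le\|f\|_\circ^p+\frac{6\varphi(n)^p}{n}\sum_{i\in A}|f(i)|^p\le\|f\|_\circ^p+6(\la^{(p)})^p\|f\|^p.
$$
Also $F(f,\emptyset)=N_0(f)\le\|f\|_\circ^p$. Together with Lemma \ref{chain}(iv), this gives
$$
\frac{\|f\|^p}{6c_p}\le\tn{f}^p\le\|f\|_\circ^p+6(\la^{(p)})^p\|f\|^p.
$$
In view of \eqref{lattice} and $1\le\la\le\la^{(p)}$, the $p$-norm $\tn{\cdot}$ has the required distortion.

Finally, if $\|g\|_\infty\le t$ and $|b|\le t$, then Lemma \ref{chain}(i)--(iii) give
$$
N_n(g+b\xx_k)\le N_n(g)+\Delta_nt^p\le N_{n+1}(g)+2\Delta_nt^p.
$$
Thus \eqref{loss} holds for every $t>0$. Lemma \ref{insertion} yields \eqref{move}, and Lemma \ref{onestep} completes the proof.
\end{proof}

\subsection{Isometric democracy forces bidemocracy}

\begin{proposition}\label{lower}
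Let $\XB$ be an almost greedy basis of a Banach space.
\begin{enumerate}[\rm(a)]
\item If $\XB$ is $1$-superdemocratic, then $\la^{(1)}\le2(\bg+\la)$.
\item If $\XB$ is $1$-democratic, then $\la^{(1)}\le8(4\bk+\la)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\phi(k)$ be the common value of $\|\Ind_A\|$ for $|A|=k$. The function $\phi$ is nondecreasing and $\phi(0)=0$. In case (a), $\phi=\varphi$. In case (b), $\varphi\le4\phi$ by convexity.

Let $y\in\XX_0$ have at most $m$ nonzero coefficients. In case (b), assume also that they are positive. We claim that
\begin{equation}\label{slope}
\big(\phi(n)-\phi(m)\big)\|y\|_1\le n\|y\|,\qquad n\in\NN.
\end{equation}
By homogeneity, we may suppose that $\|y\|_\infty\le1$. For $0<s\le1$, let $d(s):=|\{i:|y(i)|\ge s\}|$. Then $d(s)\le m$ and $\int_0^1d(s)\,ds=\|y\|_1$.

Given $R>m$, choose $A\supset\supp(y)$ with $|A|=R$. Let $\varepsilon$ be the sequence of signs of $y$, with $\varepsilon_i=1$ off the support. Then
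$$
\Ind_{\varepsilon,A}-y=\int_0^1\Ind_{\varepsilon,\{i\in A\,:\,|y(i)|<s\}}\,ds.
$$
In both cases, the left term $\Ind_{\varepsilon,A}$ has norm exactly $\phi(R)$ and the integrand has norm exactly $\phi(R-d(s))$. By the triangle inequality,
$$
\|y\|\ge\int_0^1\big(\phi(R)-\phi(R-d(s))\big)\,ds.
$$
We sum over $R=m+1,\dots,m+n$. For $0\le d\le m$,
$$
\sum_{R=m+1}^{m+n}\big(\phi(R)-\phi(R-d)\big)=\sum_{i=0}^{d-1}\big(\phi(m+n-i)-\phi(m-i)\big)\ge d\big(\phi(n)-\phi(m)\big),
$$
and \eqref{slope} follows.

Now fix $f\in\XX$ and $n\in\NN$. Let $m\ge0$ be the largest integer with $\phi(m)\le\phi(n)/2$. Then $m<n$ and $\phi(n)<2\phi(m+1)$. Let $E$ be a greedy set of $f$ with $|E|=m$. Put $y:=P_E(f)$ in case (a) and $y:=|P_E(f)|$ in case (b). By \eqref{slope} and \eqref{weak},
$$
\frac{\phi(n)}n\sum_{k=1}^na_k(f)\le\frac{\phi(n)}n\|y\|_1+\phi(n)\,a_{m+1}(f)\le2\|y\|+2\la\|f\|.
$$
In case (a), $\|y\|\le\bg\|f\|$. In case (b), $\|y\|\le4\bk\|f\|$, by the argument that gave \eqref{lattice}. Comparing $\phi$ with $\varphi$ finishes the proof.
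\end{proof}

A $1$-almost greedy basis is $1$-superdemocratic. Indeed, let $|A|\le|B|$ and choose $E$ disjoint from $A\cup B$ with $|E|=|B|$. Applying the definition to $\Ind_{\varepsilon,A}+\Ind_E$ and to $\Ind_E+\Ind_{\delta,B}$, we get
\begin{equation}\label{super}
\|\Ind_{\varepsilon,A}\|\le\|\Ind_E\|\le\|\Ind_{\delta,B}\|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}]
The upper bounds are Proposition \ref{upper} with $p=1$.

For the lower bounds, consider an equivalent norm with distortion $D$ for which $\XB$ is $1$-almost greedy. For that norm, $\bg\le2$, and $\la$ is at most an absolute constant by \eqref{known}. By \eqref{super} and Proposition \ref{lower}(a), so is $\la^{(1)}$. Returning to the original norm, we obtain $\max\{\la^{(1)},\bg\}\lesssim D$.

If $\XB$ is $1$-greedy for the new norm, then it is $1$-almost greedy, and \eqref{known} also bounds $\bk$ by an absolute constant. Hence $\max\{\la^{(1)},\bk\}\lesssim D$ for the original norm.
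\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Theorem \ref{main1} gives (i)$\Rightarrow$(ii) and, for greedy bases, (i)$\Rightarrow$(iv). By \eqref{super}, (ii)$\Rightarrow$(iii) and (iv)$\Rightarrow$(v). The finiteness of $\bg$, $\bk$, $\la$, and $\la^{(1)}$ is invariant under renormings. Hence Proposition \ref{lower} gives (iii)$\Rightarrow$(i) and, for greedy bases, (v)$\Rightarrow$(i).
\end{proof}

\subsection{The role of the fundamental function}
Condition (i) below goes back to \cite{DKKT}, where it is used to obtain bidemocracy.

\begin{corollary}\label{fundamental}
Let $\sigma\colon\NN\to(0,\infty)$ be nondecreasing with $\sigma(m)/m$ nonincreasing. For bases of Banach spaces, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\displaystyle\sup_m\frac{\sigma(m)}m\sum_{k=1}^m\frac1{\sigma(k)}<\infty$;
\item every almost greedy basis with $\varphi\approx\sigma$ is $1$-almost greedy for an equivalent norm;
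\item every greedy basis with $\varphi\approx\sigma$ is $1$-democratic for an equivalent norm.
\end{enumerate}
\end{corollary}

\begin{proof}
If (i) holds and the basis is almost greedy with $\varphi\approx\sigma$, then \eqref{weak} gives $\la^{(1)}<\infty$. So (ii) follows from Theorem \ref{main1}. By \eqref{super}, (ii) implies (iii).

Assume (iii), and complete $\mathtt c_{00}$ under the norm
$$
\|f\|:=\sup\Big\{\frac{\sigma(n)}n\sum_{i\in E}|f(i)|: n\in\NN,\ E\subset[n,\infty),\ |E|\le n\Big\}.
$$
If $|A|=m$, then $\sigma(m)/2\le\|\Ind_A\|\le\sigma(m)$. For the lower bound, take $n=\lceil m/2\rceil$ and let $E$ consist of the $n$ largest elements of $A$. Thus the unit vectors form a greedy basis with $\varphi\approx\sigma$, which is bidemocratic by Theorem \ref{main2}. Since $\|\sum_{k\le m}\xx_k/\sigma(k)\|\le1$ for all $m$, the finiteness of $\la^{(1)}$ gives (i).
\end{proof}

For instance, $\sigma(m)=m/\log(em)$ fails (i). So the obstruction found in \cite{DOSZ} is not confined to linear fundamental functions. In the positive direction, here is a conditional basis to which Theorem \ref{old} does not apply.

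\begin{example}
Let $\sigma(m):=\sum_{k\le m}1/k$. For $\alpha,\beta\in\mathtt c_{00}$, put
$$
\|\alpha\|_M:=\sup_n\frac{\sigma(n)}n\sum_{k\le n}a_k(\alpha),\qquad \|(\alpha,\beta)\|:=\|\alpha\|_M+\|\beta\|_M+\sum_k\frac{a_k(\alpha-\beta)}k.
$$
The unit vectors of the completion have $\varphi\approx\sigma$, and the first two terms make them bidemocratic. Removing from $f$ a greedy set $A$ with least modulus $t$ raises the norm by at most $t\sigma(|A|)\le2\|f\|$, so they are quasi-greedy. For $\alpha=(1/\sigma(k))_{k\le n}$, the norms $\|(\alpha,\alpha)\|$ stay bounded while $\|(\alpha,0)\|\to\infty$, so they are conditional. By Theorem \ref{main1}, this basis is $1$-almost greedy for an equivalent norm, although $\varphi$ grows only logarithmically.
\end{example}

\section{Proofs of Theorems \ref{main3} and \ref{main4}}\label{S4}

\subsection{\texorpdfstring{Value of $\bD_p$ for $p<1$}{Value of D\_p for p<1}}
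A greedy basis may have $\la^{(p)}=\infty$, so Proposition \ref{upper} is not enough. We replace $s^p$ with the subadditive functions
$$
w_\tau(s):=\tau^{p-1}\min\{s,\tau\},\qquad\tau>0.
$$
The next estimate is the truncation argument behind the $p$-normability of weak $L_p$ for $p<1$ \cite{Kalton,STW}.

\begin{lemma}\label{weaktype}
Let $0<p<1$ and $\la<\infty$. For $f\in\XX$, $\tau>0$, and $|A|=n\ge1$,
$$
\frac{\psi(n)}n\sum_{i\in A}w_\tau(|f(i)|)\le\frac{2\la^p}{1-p}\|f\|^p.
$$
\end{lemma}

\begin{proof}
Put $c:=2\la^p\|f\|^pn/\psi(n)$. For $k\le n$, we have $k\psi(n)/n\le\psi(k)\le2\varphi(k)^p$, so \eqref{weak} gives $a_k(f)\le(c/k)^{1/p}$. Therefore
$$
\sum_{i\in A}\min\{|f(i)|,\tau\}\le\int_0^\infty\min\{(c/s)^{1/p},\tau\}\,ds=\frac{c\,\tau^{1-p}}{1-p}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
A renorming with distortion $D$ changes $\bL$ by a factor of at most $D$, so $\bL\le\bD_p$.

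For the other inequality, assume that $\bL<\infty$. Take $\|\cdot\|_\circ:=\|\cdot\|_u$, so that the functionals $N_n$ of Lemma \ref{chain} are monotone. For $\tau>0$, define $\Phi_\tau$ by \eqref{Phi} with $w:=w_\tau$ and $M_n:=N_n\circ T_\tau$. Put
$$
\tn{f}:=\sup_{\tau>0}\Phi_\tau(f)^{1/p}.
$$
Coefficientwise, $|T_\tau(f+g)|\le|T_\tau(f)|+|T_\tau(g)|$. Hence each $M_n$, and so each $\Phi_\tau$, is subadditive and monotone. Moreover, $\Phi_{|c|\tau}(cf)=|c|^p\Phi_\tau(f)$ for $c\ne0$.

For the lower estimate, take $A=\emptyset$ and $\tau\ge\|f\|_\infty$ and use Lemma \ref{chain}(iv). For the upper estimate, use Lemma \ref{weaktype} and $M_n(f-P_A(f))\le\|f\|_u^p$. We obtain
$$
\frac{\|f\|^p}{6c_p}\le\tn{f}^p\le\frac{4\la^p}{1-p}\|f\|^p+\|f\|_u^p.
$$
By \eqref{lattice} and \eqref{known}, $\tn{\cdot}$ is a monotone $p$-norm with distortion at most $C(p)\bL$.

It remains to check \eqref{move}. Let $h$, $a$, $b$, $j$, and $k$ be as in Lemma \ref{onestep}, and put $t:=|a|$.

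Case 1: $\tau\le t$. Then $w_\tau(t)=\tau^p$. By Lemma \ref{chain}(ii) and (iii), for every $g\in\XX_0$, every $l\in\NN$, and every scalar $b'$,
$$
M_n(g+b'\xx_l)\le N_n(T_\tau(g))+\Delta_n\tau^p\le M_{n+1}(g)+2\Delta_nw_\tau(t).
$$
So Lemma \ref{insertion} gives $\Phi_\tau(h+b\xx_k)\le\Phi_\tau(h+a\xx_j)\le\tn{h+a\xx_j}^p$.

Case 2: $\tau>t$. All coefficients of $h+b\xx_k$ have modulus at most $t$. Thus both $T_\tau$ and $T_t$ fix its coordinate projections. Also $w_\tau\le w_t$ on $[0,t]$, because $p<1$. Hence $\Phi_\tau(h+b\xx_k)\le\Phi_t(h+b\xx_k)$, and Case 1 applies.

Taking the supremum over $\tau$ gives \eqref{move}. By Lemma \ref{onestep}, $\XB$ is $1$-greedy for $\tn{\cdot}$.
\end{proof}

\subsection{\texorpdfstring{Values of $\bD_q^a$ for $q\le p$}{Values of D\_q\^{}a}}

\begin{proof}[Proof of Theorem \ref{main4}(a)]
For $k\le n$, subadditivity gives $\varphi(n)^p\le(2n/k)\varphi(k)^p$. By \eqref{weak},
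$$
\frac{\varphi(n)^q}n\sum_{k=1}^na_k(f)^q\le\frac{\la^q\|f\|^q}{n}\sum_{k=1}^n\Big(\frac{2n}k\Big)^{q/p}\le\frac{2p}{p-q}\la^q\|f\|^q.
$$
Thus $\la^{(q)}\le(2p/(p-q))^{1/q}\la$. Regarding $\XX$ as a $q$-Banach space and applying Proposition \ref{upper}, we obtain $\bD_q^a\lesssim\max\{\la,\bg\}$.

Conversely, suppose that $\XB$ is $1$-almost greedy for an equivalent $q$-norm with distortion $D$. By \eqref{known}, $\la$ and $\bg$ for that $q$-norm are bounded by a constant depending only on $q$. Hence $\max\{\la,\bg\}\lesssim D$ for the original quasi-norm.
\end{proof}

Our last example uses two blocks of coordinates that cancel in one seminorm, a device also found in \cite[Propositions 4.4 and 5.2]{BBCG}.

\begin{proof}[Proof of Theorem \ref{main4}(b)]
For $\alpha\in\mathtt c_{00}$, let
$$
\|\alpha\|_S^p:=\sup\Big\{\sum_{i\in E}|\alpha(i)|^p:E\ne\emptyset,\ |E|\le\min E\Big\}.
$$
Let $\XX$ be the completion of the space of finitely nonzero sequences $f=(\alpha_l,\beta_l)_{l=1}^\infty$ of pairs in $\mathtt c_{00}$ under the $p$-norm
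$$
\|f\|^p:=\sum_l\big(\|\alpha_l\|_S^p+\|\beta_l\|_S^p+\|\alpha_l-\beta_l\|_p^p\big).
$$
Call the coordinates $\alpha_l(i)$ and $\beta_l(i)$ \emph{twins}. Let $\XB$ be the unit vector system, enumerated so that twins are consecutive. Projections onto unions of twin pairs are contractive, and the coordinate functionals have norm at most $1$. So $\XB$ is a Schauder basis.

We first show that $\XB$ is almost greedy. If $\alpha$ has $m$ coefficients of modulus at least $t$, then the last $\lceil m/2\rceil$ of them form an admissible set $E$. Hence $t^pm\le2\|\alpha\|_S^p$. It follows that
$$
t^p|A|\le2\|f\|^p
$$
whenever $A$ is a greedy set of $f$ with least modulus $t$. Since $\varphi(m)^p\le2m$, we get $\la^p\le4$. Removing $A$ from $f$ does not increase the $S$-terms. It can increase $|\alpha_l(i)-\beta_l(i)|$ only when exactly one of the two twins lies in $A$, and then the new value is at most $t$. Therefore
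$$
\|f-P_A(f)\|^p\le\|f\|^p+t^p|A|\le3\|f\|^p.
$$
By \eqref{known}, $\XB$ is almost greedy.

Now suppose that $\XB$ is $1$-almost greedy for a $p$-norm with $\|\cdot\|\le\tn{\cdot}\le D\|\cdot\|$. Fix $n\in\NN$ and put $\alpha:=(i^{-1/p})_{i\le n}$ and $H_n:=\sum_{i\le n}1/i$. Note that $\|\alpha\|_S\le1$ and $\|\alpha\|_p^p=H_n$.

Let $g_l$ be the vector $(\alpha,\alpha)$ placed in the $l$th summand, and let $A_l$ be the set of $n$ coordinates carrying its first component. Put $g_l':=g_l-P_{A_l}(g_l)$. Then $\|g_l\|^p\le2$ and $\|g_l'\|^p\ge H_n$. For $l\ge0$, define
$$
f_l:=g_1'+\dots+g_l'+\Ind_{A_{l+1}}.
$$
For $l\ge1$, the coefficients of $f:=f_{l-1}+g_l+\Ind_{A_{l+1}}$ exceed $1$ on $A_l$ and lie in $[0,1]$ elsewhere. So $A_l$ is a greedy set of $f$. Since $|A_{l+1}|=|A_l|$,
$$
\tn{f_l}^p=\tn{f-P_{A_l}(f)}^p\le\tn{f-P_{A_{l+1}}(f)}^p=\tn{f_{l-1}+g_l}^p\le\tn{f_{l-1}}^p+2D^p.
$$
Iterating and using $\|f_0\|^p\le2n$, we obtain
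$$
lH_n\le\|f_l\|^p\le D^p(2n+2l),\qquad l\in\NN.
$$
Letting $l\to\infty$ gives $H_n\le2D^p$ for every $n$, which is impossible. Hence $\bD_p^a=\infty$.
\end{proof}

\end{document}
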